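\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tV}{\widetilde{V}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{Glemma}{Symmetric Gr\"otzsch Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\begin{document}

\title{Elementary geometry of $Q$-recurrent nests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it We give an elementary proof of P\'erez's theorem that the rescaled return
maps of a $Q$-recurrent quadratic polynomial converge to $Q$, uniformly over the
paranest, and that its nest pieces converge in shape to the filled Julia set of
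$Q$. The proof needs neither Thurston's theorem nor Lyubich's theorem on the
growth of moduli.}
\end{abstract}

\maketitle

\section{Introduction}

The principal nest $V^0\Supset V^1\Supset\cdots$ of a quadratic polynomial
records the returns $g_n:V^n\to V^{n-1}$ of the critical orbit to ever smaller
puzzle pieces. Lyubich \cite{L1} discovered that the pieces of the real Fibonacci
map, once rescaled, converge to the filled Julia set of $z^2-1$. Wenstrom
\cite{W} made this convergence uniform over the paranest
$\Delta^0\Supset\Delta^1\Supset\cdots$. P\'erez \cite{P2} then replaced $z^2-1$
by the center $Q$ of any prime hyperbolic component, and the Fibonacci map by a
{\it $Q$-recurrent} map, whose nest imitates the puzzle of $Q$. We reprove his
main result \cite[Theorem 5.2 and Corollary 5.3]{P2}, which has two parts.

\begin{thm*}
Let $Q$ be the center of a prime hyperbolic component and let $f_{c_0}$ be
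$Q$-recurrent. Then the rescaled nest pieces $a_nV^n$ converge in the Hausdorff
metric to the filled Julia set $K_Q$.
\end{thm*}

The factors $a_n\in\C$ are those of \cite{P2}; we recall them in Section
\ref{sect:Q}. They turn $g_n$ into the map $G_n(z)=a_{n-1}g_n(z/a_n)$.

\begin{thm*}
For each $\varepsilon>0$ there is an $N$ with the following property. If
$n\geq N$ and $c$ lies in the paranest piece $\Delta^{n+1}$ around $c_0$, then
each of the maps $G_N,\ldots,G_n$ of $f_c$ is within $\varepsilon$ of $Q$ in the
$C^1$ norm on $\{|z|\leq1/\varepsilon\}$.
\end{thm*}

The statement in \cite{P2} has $\Delta^n$ in place of $\Delta^{n+1}$. This shift
of one index is unavoidable; see the Note in Subsection \ref{sub:Shape}.

The proofs in \cite{L1,W,P2} rest on two substantial results. One is the linear
growth of the principal moduli \cite{L2}, or its real counterpart \cite{LM}. The
other is the convergence of Thurston's pull-back map on Teichm\"uller space
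\cite{DH}, which \cite{P2} applies through a study of multicurves. We use
neither result.

Our proof has two steps. First, the combinatorics give a recursive inequality
between moduli, and this forces the moduli to grow. If $Q$ has period at least
$3$, the ordinary Gr\"otzsch inequality suffices; in period $2$ the symmetry
$z\mapsto-z$ supplies the missing gain. Second, we lift one quasiconformal map
from level to level. Up to a summable error its dilatation is pushed towards the
Julia set of $Q$, which has zero area. This identifies the limit of the $G_n$.

\subsection{Paper structure}
Section \ref{sect:Basics} fixes notation. Section \ref{sect:Q} recalls the
definition of $Q$-recurrency and derives the one combinatorial lemma that we
need. Both theorems are proved in Section \ref{sect:Asymptotics}. The Appendix
states the classical tools and proves the symmetric form of the Gr\"otzsch
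inequality.

\subsection{Sources of the ideas}
The use of a definite gain in the Gr\"otzsch inequality to make moduli grow is
due to Lyubich \cite{L2}. An asymptotic form of our recursion appears in
\cite{W} and \cite[Theorem 5.5]{P2}, where it is deduced from the shape of the
pieces; here the order is reversed. The second step is a variant of the
Thurston--Sullivan pull-back argument. Lifts with exponentially small corrections
at the critical value occur in \cite[Lemma 5]{L1}. Rivera-Letelier
\cite[\S5]{R} proved convergence of Thurston's algorithm, in another setting,
from the rigidity of quasiconformal maps that are conformal on a large set.

\section{Basic notions}\label{sect:Basics}

Write $f_c(z)=z^2+c$ and $\D_r=\{|z|<r\}$. A {\bf disk} is a Jordan domain in
$\C$. The annulus $\{1<|z|<R\}$ has modulus $\log R$, and for disks
$X\Subset\Omega$ we put $\md(\Omega,X)=\md(\Omega\setminus\overline X)$.

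\subsection{The puzzle of $Q$}
The Yoccoz {\bf puzzle} of depth $0$ is cut out by an equipotential and the $q$
external rays that land at the dividing fixed point. Its $k$-th preimage is the
puzzle of depth $k$; see \cite{M}. We take the pieces to be open. They are disks,
and any two are nested or disjoint. A piece is {\bf central} if it contains $0$.
Central pieces are symmetric about $0$.

Fix the center $Q$ of a prime hyperbolic component. Thus the critical orbit
$z_j=Q^j(0)$ has period $m\geq2$, and $Q$ has no renormalization of smaller
period. The index $j$ is read modulo $m$. Let $\alpha\neq0$ be the dividing fixed
point of $Q$, and let $P_k$ be its puzzle of depth $k$.

For large $k$ the points $z_j$ lie in distinct pieces of $P_k$. Otherwise, after
iterating, we would find a least $i$ with $0<i<m$ such that $0$ and $z_i$ share a
piece at every depth. This makes $Q$ renormalizable with period $i$
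\cite[Lemma 2]{M}.

Since $Q$ is hyperbolic, its Julia set has zero area, and its Fatou set is the
union of the basins of $\infty$ and of the critical cycle \cite[Chapter V]{CG}.
The latter basin is dense in $K_Q$.

\subsection{Nest and frames}
Let $f=f_{c_0}$ be a critically recurrent map in the same limb as $Q$. As in
\cite[\S4]{P2}, we assume that $f^q(0)$ lies in a non-central piece of depth $1$.
The {\bf principal nest} \cite[\S3]{L2} starts with the central piece $V^0$ of
depth $q+1$. If $\ell_n$ is the first return time of $0$ to $V^{n-1}$, then $V^n$
is the central piece that $g_n=f^{\ell_n}$ maps onto $V^{n-1}$. This map is a
double cover branched at $0$, and $V^n\Subset V^{n-1}$. We regard $g_n$ as an
even polynomial on all of $\C$.

The {\bf frames} of \cite{P1,P2} are finite families of pieces, called {\bf
cells}. The frame $F_0$ consists of the $q$ pieces of depth $1$ inside the
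central piece of depth $0$. Each further frame is the pull-back of the previous
one along the critical orbit:
$$
F_0\xleftarrow{\ f^q\ }F_1\xleftarrow{\ f^t\ }F_2\xleftarrow{\ g_1\ }F_3
\xleftarrow{\ g_2\ }\cdots
$$
Here $t$ is the first return time of $0$ to a cell of $F_1$. The closed cells of
a frame fill a closed disk, and each arrow is a double cover of such disks,
branched at $0$.

The frame $F_1$ lies in the central piece of depth $q$. So $F_2$ lies in the
central piece of depth $q+t$, hence in $V^0$. By induction $F_{n+2}$ lies in
$V^n$, and the depth of its cells exceeds that of $V^n$ by $t$. Since $V^0$ is a
cell of $F_1$, we have $t\leq\ell_{n+1}$, so these cells are no deeper than
$V^{n+1}$. In particular, the central cell $W^n$ of $F_{n+2}$ satisfies
\begin{equation}\label{eq:nested}
V^{n+1}\subset W^n\subset V^n .
\end{equation}

\subsection{Paranest}
The {\bf paranest} piece $\Delta^n\ni c_0$ is the parameter disk bounded by the
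same rays and equipotentials as $f(V^n)$. We use the basic facts of parapuzzle
theory \cite{L3,Ro}. One has $\Delta^{n+1}\Subset\Delta^n$. As $c$ ranges over
$\Delta^n$, the boundaries of all pieces no deeper than $V^n$ move
holomorphically, respecting the dynamics and avoiding $0$. A holomorphic motion
over a disk extends to a continuous family of homeomorphisms of $\C$ \cite{S}.

So for $c\in\Delta^{n+1}$ the pieces $V^0,\ldots,V^{n+1}$, the frames
$F_0,\ldots,F_{n+2}$ and the maps between them all persist, with
$g_k=f_c^{\ell_k}$. This subsection is needed only for uniformity in $c$. For the
first theorem the reader may take $c=c_0$ throughout.

\section{$Q$-recurrency}\label{sect:Q}

Let $S_n$ be the union of the boundaries of the pieces of $P_{n+2}$. It is a
connected graph that contains $\alpha$, and $S_n=Q^{-1}(S_{n-1})$. We restate the
two requirements of \cite[\S4]{P2} without the language of labels.

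\begin{defn}
The map $f$ is {\bf $Q$-recurrent} if the following hold for all large $n$.
\begin{enumerate}
\item[\bf Q1] There are orientation preserving homeomorphisms $\theta_n$ of $\C$
that take the pieces of $P_{n+2}$ onto the cells of $F_{n+2}$ and satisfy
$g_n\circ\theta_n=\theta_{n-1}\circ Q$ on $S_n$.
\item[\bf Q2] $g_{n+1}=g_{n-m+1}\circ\cdots\circ g_{n-1}\circ g_n$.
\end{enumerate}
\end{defn}

\begin{note}
Condition Q2 is the rule imposed on returns in \cite{P2}, displayed there as
formula (5). Condition Q1 expresses that the frames have the same label sequence
as the puzzle of $Q$. Indeed, $P_0$ and $F_0$ are both disks cut into $q$
sectors, so an orientation preserving homeomorphism matches them, central piece
to central cell. Agreement of the labels says that, at each stage, the matching
sends the piece containing $z_1$ to the cell containing the critical value of the
next cover. Adjust the matching inside that piece so that the two critical values
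correspond. It then lifts to the next stage, and the orientation of the frame
selects one of the two lifts. Each matching extends to $\C$ by the Schoenflies
theorem.
\end{note}

From now on $f_{c_0}$ is $Q$-recurrent. Both conditions persist under the motion
over the paranest. {\it Every statement about level $n$ is made for all large $n$
and all $c\in\Delta^{n+1}$, with constants independent of $n$ and $c$.}

Let $W^n_j$ be the cell of $F_{n+2}$ that corresponds under $\theta_n$ to the
piece containing $z_j$. These $m$ cells are disjoint.

\begin{lemma}\label{lem:cells}
The cells have the following properties.
\begin{enumerate}
\item[(a)] The map $g_n:W^n_j\to W^{n-1}_{j+1}$ is a conformal isomorphism for
$j\neq0$. For $j=0$ it is a double cover, and $W^n_0=W^n$.
\item[(b)] The map $g_{n-m+1}\circ\cdots\circ g_{n-1}:W^{n-1}_1\to W^{n-m}$ is a
conformal isomorphism.
\item[(c)] The map $g_{n+1}:W^n\to W^{n-m}$ is a double cover. The full preimage
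of $V^n$ under it is $V^{n+1}$, and $V^{n+1}\Subset W^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Q1, $g_n$ maps $\partial W^n_j$ onto $\partial W^{n-1}_{j+1}$, with degree $2$
if $j=0$ and degree $1$ otherwise. The argument principle gives (a), since $0$ is
the only critical point of $g_n$ in $V^n$. Composing gives (b), and then Q2 gives
the double cover in (c). The piece $V^{n+1}\subset W^n$ already covers $V^n$
twice, so it is the full preimage. It is compactly contained in $W^n$ because
$V^n\Subset V^{n-1}\subset W^{n-m}$.
\end{proof}

\begin{defn}
The {\bf centers} $y^n_j\in W^n_j$ are determined by $y^n_0=0$ and
$$
g_n(y^n_j)=y^{n-1}_{j+1}\qquad(j=m-1,\ldots,1).
$$
The {\bf scaling factor} is $a_n=\alpha/s_n$, where
$s_n=\theta_n(\alpha)\in\overline{V^n}$. We put
$$
\tV^n=a_nV^n,\qquad G_n(z)=a_{n-1}\,g_n(z/a_n),
$$
and we write $\rho_n=\sup_{V^n}|z|$ and $R_n=|a_n|\rho_n$ for the radii of $V^n$
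and $\tV^n$.
\end{defn}

Clearly $R_n\geq|\alpha|$, and Q1 gives $G_n(\alpha)=\alpha$.

\section{Asymptotics of the nest}\label{sect:Asymptotics}

\subsection{Growth of annuli}
In place of the principal moduli we use
$$
r_n=\md(W^n,V^{n+1})>0 .
$$

\begin{prop}\label{prop:growth}
There is a $\kappa>0$ such that $r_n\geq2\kappa n$ for all large $n$.
\end{prop}

\begin{proof}
The moduli at any fixed finite set of large levels have a lower bound $\delta>0$
on a deeper paranest piece, by compactness. Lemma \ref{lem:cells}(c), the
inclusions \eqref{eq:nested} and the Gr\"otzsch inequality give
\begin{equation}\label{eq:recursion}
2r_n=\md(W^{n-m},V^n)\geq r_{n-m}+\cdots+r_{n-1}.
\end{equation}
If $m\geq3$, the minimum of $m$ consecutive terms is therefore multiplied by at
least $3/2$ every $m$ steps, and we are done.

Let $m=2$. The double cover $g_{n-1}:W^{n-2}\to W^{n-4}$ maps the symmetric disks
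$V^n\Subset W^{n-1}\subset V^{n-1}\Subset W^{n-2}$ onto
$$
g_{n-1}(V^n)\Subset W^{n-2}_1\subset V^{n-2}\Subset W^{n-4},
$$
and it doubles the moduli between them. In the new chain the inner annulus has
modulus $2r_{n-1}$, the outer one has modulus $2r_{n-2}$, and the whole has
modulus $4r_n$ by the equality in \eqref{eq:recursion}. The last two disks are
symmetric. The disk $W^{n-2}_1$ is disjoint from $-W^{n-2}_1$, because the even
map $g_{n-2}$ is injective on it. If $r_{n-2},r_{n-1}\geq\delta$, the Symmetric
Gr\"otzsch Lemma of the Appendix gives
$$
4r_n\geq2r_{n-2}+2r_{n-1}+\eta,\qquad\eta=\eta(\delta)>0 .
$$
By induction all later terms are at least $\delta$, and the minimum of two
consecutive terms gains at least $\eta/4$ every two steps.
\end{proof}

By the separation estimate \eqref{eq:sep} of the Appendix, it follows that
\begin{equation}\label{eq:space}
W^{n-1}\supset\{|z|<e^{\kappa n}\rho_n\}.
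\end{equation}
Write $g_n(z)=\phi_n(z^2)$. Since $g_n$ has degree two on $W^{n-1}$, the map
$\phi_n$ is univalent for $|w|<e^{2\kappa n}\rho_n^2$. For each fixed $L$,
Koebe's theorem gives
\begin{equation}\label{eq:koebe}
\phi_n'(w)=\phi_n'(0)\big(1+O(e^{-\kappa n})\big)
\qquad\text{for }|w|\leq L^2\rho_n^2 .
\end{equation}

\subsection{Shape}\label{sub:Shape}

\begin{thm}\label{thm:main}
Let $\varepsilon>0$. For all large $n$ and all $c\in\Delta^{n+1}$,
$$
|G_n(z)-Q(z)|\leq\varepsilon\,|z^2-\alpha^2|
\qquad\text{whenever }|z|\leq R_n/\varepsilon .
$$
\end{thm}

As $R_n\geq|\alpha|$, this gives uniform convergence on every fixed disk, and
Cauchy's estimates give convergence of the derivatives. The paranest pieces are
nested, so the second theorem of the Introduction follows. The first one is the
next statement.

\begin{corol}\label{cor:shape}
For $c=c_0$, the closures of the pieces $\tV^n$ converge to $K_Q$ in the
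Hausdorff metric.
\end{corol}

\begin{note}
The piece $\Delta^n$ contains a parameter with $g_n(0)=0$. There
$G_n(0)=0\neq Q(0)$, however one rescales. So no estimate of this kind for $G_n$
can hold on all of $\Delta^n$.
\end{note}

\begin{proof}[Proof of Corollary \ref{cor:shape}]
We first trap $\tV^n$ between two fixed disks. Note that
$Q(z)-\alpha=z^2-\alpha^2$. Apply the theorem with $\varepsilon=\frac12$ at a
point $z\in\partial\tV^n$ with $|z|=R_n$. This gives
$$
R_n^2-|\alpha|^2\leq|z^2-\alpha^2|\leq2\,|G_n(z)-\alpha|\leq4R_{n-1}.
$$
Hence the $R_n$ are bounded, say by $R$.

Next let $d_n=\dist(0,\partial\tV^n)$ and $T_n=G_{n-m+1}\circ\cdots\circ G_n$.
The maps $T_n$ are even and converge to $Q^m$ locally uniformly. So there is a
$B$ with $|T_n(z)-T_n(0)|\leq B|z|^2$ for $|z|\leq R$. By Q2,
$T_n(0)=a_{n-m}\,g_{n+1}(0)$. Now $|g_{n+1}(0)|\leq\rho_n$, while $V^{n-m}$
contains $\D_{2\rho_n}$ by \eqref{eq:space}. Thus $|T_n(0)|\leq\frac12d_{n-m}$.
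Since $T_n$ maps $\partial\tV^n$ to $\partial\tV^{n-m}$, we obtain
$$
d_{n-m}\leq\tfrac12d_{n-m}+Bd_n^2,\qquad\text{so}\qquad
d_n\geq\min\{d_{n-m},\,1/(2B)\}.
$$
Therefore $\D_d\subset\tV^n\subset\D_R$ for some $d>0$ and all large $n$.

By \eqref{eq:space}, any fixed disk eventually lies in $a_nW^{n-1}$. On that
domain, $z\in\tV^n$ if and only if $G_n(z)\in\tV^{n-1}$, by Lemma
\ref{lem:cells}(c). Use this $k$ times, together with $G_n\to Q$. For each fixed
$k$ and all large $n$ we get
$$
Q^{-k}(\D_{d/2})\subset\tV^n\subset Q^{-k}(\D_{R+1}).
$$
The set on the right lies in any given neighborhood of $K_Q$ if $k$ is large. The
sets on the left, for $k=0,1,\ldots$, cover the basin of the critical cycle,
which is dense in $K_Q$. So for each $\varepsilon>0$ a finite union of them comes
within $\varepsilon$ of every point of $K_Q$.
\end{proof}

\subsection{Convergence of the return maps}
By \eqref{eq:koebe} the map $G_n$ is almost quadratic, and it fixes $\alpha$. To
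prove Theorem \ref{thm:main} it will be enough to locate its zero
$a_ny^n_{m-1}$. We begin by perturbing $g_n$ to a global map of degree two that
carries centers exactly to centers.

\begin{lemma}\label{lem:correction}
There is a $(1+\epsilon_n)$-quasiconformal homeomorphism $\Phi_n$ of $\C$, with
$\epsilon_n=O(e^{-\kappa n})$, such that $p_n(z)=\Phi_n(z^2)$ satisfies
$$
p_n=g_n\ \text{ on }\overline{V^n}\setminus W^n,\qquad p_n(0)=y^{n-1}_1 .
$$
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ that equals $1$ on $\overline{\D}_1$ and $0$ outside
$\D_2$. Let $A(w)=\phi_n(0)+\phi_n'(0)w$ and
$$
\Phi(w)=A(w)+\chi(w/\rho_n^2)\big(\phi_n(w)-A(w)\big).
$$
By \eqref{eq:koebe}, the derivative of $A^{-1}\circ\Phi$ is everywhere within
$O(e^{-\kappa n})$ of the identity. So $\Phi$ is a diffeomorphism of $\C$ with
dilatation $1+O(e^{-\kappa n})$. Also $\Phi(z^2)=g_n(z)$ on $\overline{V^n}$.

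The isomorphism $W^{n-1}_1\to W^{n-m}$ of Lemma \ref{lem:cells}(b) sends $g_n(0)$
to $g_{n+1}(0)$ and $y^{n-1}_1$ to $0$. Both images lie in $V^n$, and
$\md(W^{n-m},V^n)=2r_n$. Take a Riemann coordinate $\zeta:W^{n-1}_1\to\D_1$ that
vanishes at $g_n(0)$. By \eqref{eq:sep}, the coordinate of $y^{n-1}_1$ is
$b=O(e^{-\kappa n})$. Let $\psi$ be the map $\zeta\mapsto\zeta+b\,\chi(4\zeta)$
on this cell, and the identity elsewhere. It is a diffeomorphism with dilatation
$1+O(e^{-\kappa n})$, and it moves $g_n(0)$ to $y^{n-1}_1$.

Put $\Phi_n=\psi\circ\Phi$. The only points of $\overline{V^n}$ that $g_n$ sends
into $W^{n-1}_1$ are those of $W^n$, so $p_n=g_n$ at all the others.
\end{proof}

\begin{prop}\label{prop:centers}
For each $j$ we have $a_ny^n_j\to z_j$, uniformly for $c\in\Delta^{n+1}$.
\end{prop}

\begin{proof}
Let $Z=\{z_0,\ldots,z_{m-1},\alpha\}$. A {\bf marking} of level $n$ is an
orientation preserving homeomorphism of $\C$ that equals $\theta_n$ on $S_n$ and
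sends each $z_j$ to $y^n_j$.

{\it The initial map.} Fix a large $N$. Since the $z_j$ lie in distinct pieces,
we can adjust $\theta_N$ inside these pieces to get a marking $h_N$. It is
isotopic rel $Z$ to a map $H_N$ that is $K$-quasiconformal for some $K$, and
conformal on a neighborhood $U$ of $Z\cup\{\infty\}$; see the Appendix.

We may use the same $K$ and $U$ for all $c\in\Delta^{N+2}$. Indeed, the centers
move holomorphically inside their cells, so $h_N=h_N[c]$ can be chosen to depend
continuously on $c\in\Delta^{N+1}$. For $c$ near a given $c_*$, move the points
$h_N[c_*](Z)$ to their new positions by diffeomorphisms $\tau_c$ that are
translations on fixed neighborhoods of these points and the identity near
$\infty$. Take $\tau_c$ continuous in $c$ for the $C^1$ topology, with
$\tau_{c_*}=\mathrm{id}$. Then $\tau_c^{-1}\circ h_N[c]$ is isotopic rel $Z$ to
$h_N[c_*]$, so we can take $H_N[c]=\tau_c\circ H_N[c_*]$. Finitely many such
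parameter neighborhoods cover $\overline{\Delta^{N+2}}$.

{\it Lifting.} Let $n>N$, and suppose that a marking $h_{n-1}$ and a map
$H_{n-1}$ isotopic to it rel $Z$ are given. The marking sends the critical value
$z_1$ of $Q$ to the critical value of $p_n$. So it has two lifts $\pm h_n$, with
$p_n\circ h_n=h_{n-1}\circ Q$. On $S_n$ we have $p_n\circ h_n=p_n\circ\theta_n$
by Q1 and Lemma \ref{lem:correction}, that is, $h_n^2=\theta_n^2$. As $S_n$ is
connected and $\theta_n\neq0$ on it, we can choose the lift with $h_n=\theta_n$
on $S_n$. This lift maps each piece onto the corresponding cell, and it fixes
$0$. For $j\neq0$, the point $h_n(z_j)\in W^n_j$ is sent to $y^{n-1}_{j+1}$ by
$g_n$, so it equals $y^n_j$. Thus $h_n$ is a marking.

The isotopy from $h_{n-1}$ to $H_{n-1}$ lifts to an isotopy rel
$Q^{-1}(Z)\supset Z$ from $h_n$ to a map $H_n$. In this way we obtain, at every
level,
$$
p_n\circ H_n=H_{n-1}\circ Q,\qquad H_n(z_j)=y^n_j,\qquad H_n(\alpha)=s_n .
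$$
Put $\Pi_N=\prod_{k>N}(1+\epsilon_k)$. By the first relation, $H_n$ is
$K\Pi_N$-quasiconformal on $\C$ and $\Pi_N$-quasiconformal on $Q^{-(n-N)}(U)$.

{\it The limit.} Suppose that $|a_ny^n_j-z_j|\geq\varepsilon>0$ along some
sequence of levels $n\to\infty$ and parameters $c\in\Delta^{n+1}$. For fixed $N$,
the maps $a_nH_n$ fix $0$ and $\alpha$ and are uniformly quasiconformal. A
subsequence converges to a quasiconformal map $H^{(N)}$, and
$|H^{(N)}(z_j)-z_j|\geq\varepsilon$.

Each compact subset of the Fatou set of $Q$ lies in $Q^{-k}(U)$ for all large
$k$. So $H^{(N)}$ is $\Pi_N$-quasiconformal on the Fatou set. The Julia set has
zero area, so the same bound holds on $\C$. Now let $N\to\infty$. Then
$\Pi_N\to1$, and the maps $H^{(N)}$, which fix $0$ and $\alpha$, converge to the
identity. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $L\geq1$ and let $b_n=a_{n-1}\phi_n'(0)/a_n^2$. Rescale \eqref{eq:koebe} and
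integrate it along the segment from $\alpha^2$ to $z^2$. Since
$G_n(\alpha)=\alpha$,
$$
G_n(z)-\alpha=b_n\big(1+o(1)\big)(z^2-\alpha^2)
=b_n\big(1+o(1)\big)\big(Q(z)-\alpha\big),
$$
uniformly for $|z|\leq LR_n$ and $c\in\Delta^{n+1}$. Take
$z=a_ny^n_{m-1}\in\tV^n$. Then $G_n(z)=0$, and $Q(z)\to Q(z_{m-1})=0$ by
Proposition \ref{prop:centers}. As $\alpha\neq0$, it follows that $b_n\to1$
uniformly. Hence $G_n(z)-Q(z)=o(1)\,(z^2-\alpha^2)$ for $|z|\leq LR_n$.
\end{proof}

\section*{Appendix}

Parts A and B list classical facts. The analytic ones can be found in \cite{LV}
and \cite[Chapter I]{CG}. Part C is needed only when $m=2$.

\subsection*{A. Moduli and distortion}
A double cover of an annulus has half its modulus. An essential subannulus of
modulus $r$ in a round annulus centered at $0$ has area at least $2\pi r$ in the
metric $|dw|/|w|$. This length--area estimate implies the {\it Gr\"otzsch
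inequality}: the moduli of disjoint essential subannuli add up to at most the
modulus of the whole.

Let an annulus in $\C$ of modulus at least $r$ have bounded complementary
component $X$ and unbounded complementary component $X'$. Teichm\"uller's module
theorem gives
\begin{equation}\label{eq:sep}
\dist(X,X')\geq\sigma(r)\diam X,
\end{equation}
where $\sigma(r)>0$ for all $r>0$, and $\sigma(r)\geq\mathrm{const}\cdot e^r$ for
large $r$.

By {\it Koebe's theorem}, a univalent map $\phi$ on $\D_R$ satisfies
$\phi'(w)/\phi'(0)=1+O(|w|/R)$ for $|w|\leq R/2$, with an absolute constant.

\subsection*{B. Quasiconformal maps}
The $K$-quasiconformal homeomorphisms of $\C$ that fix two given points form a
compact family. For $K=1$ it consists of the identity. A bound for the dilatation
on an open set passes to limits within such a family. The dilatation of a
quasiconformal map is an essential supremum, so sets of zero area do not affect
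it.

If $Z\subset\C$ is finite, every orientation preserving homeomorphism of $\C$ is
isotopic rel $Z$ to a diffeomorphism; see \cite[\S1.4]{FM}. The diffeomorphism
can be taken complex affine near each point of $Z\cup\{\infty\}$, and it is then
quasiconformal.

\subsection*{C. The Gr\"otzsch inequality with a symmetry}

\begin{Glemma}
For each $\delta>0$ there is an $\eta>0$ with the following property. Let
$X\Subset E\subset V\Subset\Omega$ be disks with $V=-V$, $\Omega=-\Omega$ and
$E\cap(-E)=\emptyset$. If $\md(\Omega,V)$ and $\md(E,X)$ are at least $\delta$,
then
$$
\md(\Omega,X)\geq\md(\Omega,V)+\md(E,X)+\eta .
$$
\end{Glemma}

\begin{proof}
The disk $-E$ lies between the two annuli, and we show that it takes up a
definite area.

Shrink $\Omega$ and enlarge $X$, cutting each annulus along a circle of its
uniformization, until both moduli equal $\delta$. The new $\Omega$ is still
symmetric. By the Gr\"otzsch inequality it suffices to treat this case. Taking
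$\eta\leq\delta$, we may also assume that $\mu=\md(\Omega,X)\leq3\delta$.

Map $\Omega\setminus\overline X$ conformally onto $A=\{1<|w|<e^\mu\}$, with
$\partial X$ going to the unit circle. Let $A_1$, $A_2$, $D$ and $Y$ be the
images of $E\setminus\overline X$, $\Omega\setminus\overline V$, $-E$ and
$-\overline X$. The sets $A_1$, $A_2$ and $D$ are disjoint. Write
$\sigma=\sigma(\delta)$.

The annulus $A_1$ separates the unit disk from $Y$ and $\infty$. The annulus
$A_2$ separates the unit disk and $Y$ from the outer circle. Applying
\eqref{eq:sep} to each of them gives $\dist(Y,\partial A)\geq2\sigma$.

If $\diam Y<2\sigma$, then $Y$ is therefore surrounded by a round annulus of
modulus $\log(2\sigma/\diam Y)$ whose outer circle bounds a disk in $A$. This
modulus is at most $\md(\Omega,-X)$, which equals $\mu$ by symmetry. In all
cases, then, $\diam Y\geq2\sigma e^{-3\delta}$.

Finally, $D\setminus Y$ has modulus $\delta$. By \eqref{eq:sep}, $D$ contains a
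round disk of radius $2\sigma^2e^{-3\delta}$. Since $|w|\leq e^{3\delta}$ on $A$,
the area of $D$ in the metric $|dw|/|w|$ is at least $2\pi\eta$, for some
$\eta>0$ depending only on $\delta$. In this metric $A$ has area $2\pi\mu$, while
$A_1$ and $A_2$ each have area at least $2\pi\delta$. Hence
$\mu\geq2\delta+\eta$.
\end{proof}

\end{document}
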